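\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\GN}{G_{\mathrm N}}
\newcommand{\wq}{\mathcal W_Q}
\newcommand{\mi}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Rin}{R_{\rm in}}
\newcommand{\Rout}{R_{\rm out}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Exact Quantum Gravity Fluctuations of the BTZ Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the BTZ horizon due to boundary gravitons to all orders in Newton's constant. At leading order, Freivogel and Moitra found a quantum width that grows logarithmically with the resolution. We show that at finite central charge $c=1+6(b+b^{-1})^2$ their observable is a Virasoro chiral vertex operator of weight one. Their logarithm is the first term of a power law with exponent $2b^2$, whose amplitude we calculate. We also find that this observable measures a round trip from the past horizon to the future horizon. The time needed to fall to the future horizon contains an additional term. Its fluctuations are exactly Gaussian, and their variance diverges quadratically with the resolution. The results include rotation, finite horizon size and thermal descendants.
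\end{abstract}

\section{Introduction}

A classical event horizon has a sharp location, and a quantum one should not. Marolf argued that the resulting uncertainty, the `quantum width' of the horizon, can greatly exceed the Planck length \cite{Marolf}. This makes it a natural place to look for large effects of quantum gravity.

Freivogel and Moitra \cite{FM} recently gave a gauge-invariant definition of the width, using the affine parameter at which a probe reaches the horizon. For a BTZ black hole \cite{BTZ} in Anti-de Sitter (AdS) space of radius $L$, resolved on a proper length $\hat\sigma\ll L$, they obtained
\be
\langle \wq^4\rangle\sim \GN L^3\log\frac{L}{\hat\sigma}. \label{FMresult}
\ee
Freivogel, Speranza and Verlinde \cite{FSV} treated higher dimensions. Both calculations are of first order in $\GN$. The higher orders, a nonperturbative definition of the observable, and its meaning in the dual conformal field theory (CFT) were left open in \cite{FM}. In two-dimensional dilaton gravity, the affine time of an infalling ray has been quantized in \cite{FMT}.

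Here we answer these three questions for pure three-dimensional gravity. Several of our tools are known. Hill's equation was used to locate the horizons of Ba\~nados geometries in \cite{SY}. The Miura map relates the Brown--Henneaux charges to the near-horizon currents of \cite{Afshar}. The idea of fixing a bulk operator by Virasoro covariance appears in \cite{Anand}. The two free-field descriptions of a Virasoro module are familiar from Liouville theory \cite{Teschner}, and the cross-channel limit of Virasoro blocks was extracted from the fusion kernel in \cite{Collier,Kusuki}. What is new is the identification of the probe observables with exact operators, and the resulting formulas for the width.

\paragraph{Summary of Results.} We write
\be
c=\frac{3L}{2\GN}=1+6Q^2,\qquad Q=b+\frac1b,\qquad h=\frac{Q^2}{4}+P^2 ,
\ee
where $c$ is the exact central charge and $h$ is the weight of a black hole primary. For $c>25$ we take $0<b<1$, so that $b^2\simeq 4\GN/L$ at large $c$. A non-rotating black hole has radius $r_0=2LP/Q$. For every $c>50$, the width defined by the observable of \cite{FM} behaves as
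\be
\boxed{\;\langle\wq^4\rangle=2L^4\left[K\,\mathcal H\left(\frac{r_0}{2\hat\sigma}\right)^{2b^2}-1\right]+O\big(\hat\sigma^{1-6b^2}\big)\;} \label{main}
\ee
when $\hat\sigma\to0$. The error term vanishes in this limit, and
\be
K=\frac{\Gamma(1-b^2)^3}{\Gamma(1-2b^2)\,\Gamma(1-3b^2)}\left|\frac{\Gamma(1-b^2+2\mi bP)}{\Gamma(1+2\mi bP)}\right|^2 . \label{K}
\ee
The factor $\mathcal H$ equals one in a primary state. If the boundary gravitons are thermally excited, it is a normalized torus one-point block. Expanding \eqref{main} in $\GN$ gives back \eqref{FMresult}, with coefficient $16$.

The observable of \cite{FM} turns out to be the average of two times, one to the future horizon and one from the past horizon. The infall time alone has an exactly Gaussian distribution for every $c>1$. In a primary state it gives the width
\be
\boxed{\;\langle \mathcal W_{\rm in}^4\rangle=\frac{6L^6}{(c-1)\,r_0^2\sinh^2(\hat\sigma/r_0)}\;} \label{mainin}
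\ee
at all resolutions. For $\hat\sigma\ll r_0$ and large $c$ this is $4\GN L^5/\hat\sigma^2$, which is parametrically larger than \eqref{FMresult} below the AdS scale.

\paragraph{Definition of the Observables.} We use the protocol of \cite{FM}, and follow the probe in both time directions.
\begin{enumerate}
\item Consider a freely falling observer who is momentarily at rest at the point $(t,\phi)$ of the Fefferman--Graham cut-off surface $z=L\delta$.
\item The observer reaches the future horizon after a proper time $\tau_{\rm in}$, and left the past horizon a proper time $\tau_{\rm out}$ earlier. As $\delta\to0$ we define
\be
\tau_{\rm in,out}=\frac{\pi L}{2}-\delta\, R_{\rm in,out}+\cdots,\qquad R=\frac12(\Rin+\Rout). \label{defR}
\ee
Without fluctuations, all three lengths equal $r_0$. Light rays will give the same quantities.
\item Average over $t$ with the Lorentzian weight $\sigma/[\pi(t^2+\sigma^2)]$. On a non-rotating horizon this resolves the proper length $\hat\sigma=r_0\sigma/L$.
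\end{enumerate}
A radial displacement $\Delta R$ is converted to a width in \cite{FM} by $\wq^2=\Delta R/\pi T$, where $T=r_0/2\pi L^2$. We adopt this as a definition:
\be
\langle\wq^4\rangle=\frac{4L^4}{r_0^2}\Var R,\qquad \langle\mathcal W_{\rm in}^4\rangle=\frac{4L^4}{r_0^2}\Var \Rin. \label{defW}
\ee
For rotating black holes we quote the variances themselves.

In \S\ref{sec:classical} we solve the classical problem without linearizing. In \S\ref{sec:operators} we quantize the answer and derive \eqref{mainin}. In \S\ref{sec:blocks} we derive \eqref{main} and its extension to higher-point functions. In \S\ref{sec:limits} we check it against perturbation theory, and in \S\ref{sec:discussion} we discuss its scope.

\section{Set-Up and the Classical Horizon}\label{sec:classical}

\subsection{Ba\~nados Geometries}

With $u^\pm=t/L\pm\phi$ and $\rho=z/L$, the general solution with Brown--Henneaux boundary conditions \cite{BH} is \cite{Banados}
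\be
\frac{\dd s^2}{L^2}=\frac{\dd\rho^2}{\rho^2}-\left(\frac{\dd u^+}{\rho}-\rho\,\ell_-\dd u^-\right)\left(\frac{\dd u^-}{\rho}-\rho\,\ell_+\dd u^+\right). \label{metric}
\ee
A non-extremal black hole dressed with boundary gravitons has
\be
\ell_\pm(u^\pm)=k_\pm^2 f_\pm'^{\,2}-\tfrac12\{f_\pm,u^\pm\},\qquad k_\pm>0 .
\ee
Here the braces denote the Schwarzian derivative, and $f_\pm$ are arbitrary diffeomorphisms with $f_\pm'>0$ and $f_\pm(u+2\pi)=f_\pm(u)+2\pi$. The outer horizon radius is $r_0=L(k_++k_-)$, and the black hole rotates if $k_+\neq k_-$.

We drop the label $\pm$ when discussing one chirality. Hill's equation $\psi''=\ell\psi$ has a decaying and a growing solution,
\be
\psi=\frac{e^{-kf}}{\sqrt{f'}},\qquad \tilde\psi=\frac{e^{kf}}{\sqrt{f'}} .
\ee
Their logarithmic derivatives are periodic:
\be
p=-\frac{\psi'}{\psi}=kf'+\frac{f''}{2f'},\qquad \tilde p=\frac{\tilde\psi'}{\tilde\psi}=kf'-\frac{f''}{2f'} . \label{pdef}
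\ee
They satisfy $\ell=p^2-p'=\tilde p^{\,2}+\tilde p'$.

Let $\Psi_\pm$ be the column vector with entries $\psi_\pm,\tilde\psi_\pm$, rescaled by constants so that the matrix $M_\pm=(\Psi_\pm,\Psi_\pm')$ has determinant $\pm1$. The matrix
\be
Y=\frac1\rho\,\Psi_+\Psi_-^{T}-\rho\,\Psi_+'\Psi_-'^{\,T}
\ee
has unit determinant. Hill's equation gives
\be
M_+^{-1}\,\dd Y\,(M_-^{T})^{-1}=\begin{pmatrix}-\dd\rho/\rho^2&\dd u^-/\rho-\rho\,\ell_+\dd u^+\\ \dd u^+/\rho-\rho\,\ell_-\dd u^-&-\dd\rho\end{pmatrix},
\ee
so that $\dd s^2=-L^2\det \dd Y$. The entries of $Y$ are therefore linear embedding coordinates of $\mathrm{AdS}_3$. Any such coordinate $X$ obeys
\be
\nabla_\mu\nabla_\nu X=\frac{g_{\mu\nu}}{L^2}X . \label{hess}
\ee

Under $\phi\to\phi+2\pi$, the matrix $Y$ is multiplied on each side by a diagonal matrix that depends only on $k_\pm$. All choices of $f_\pm$ thus describe the same quotient of $\mathrm{AdS}_3$ and the same asymptotic region. Its horizons can be located by setting $f_\pm=u^\pm$. Consider the diagonal entries of $Y$, which up to constants are
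\be
X=\psi_+\psi_-\left(\frac1\rho-\rho\,p_+p_-\right),\qquad \tilde X=\tilde\psi_+\tilde\psi_-\left(\frac1\rho-\rho\,\tilde p_+\tilde p_-\right). \label{X}
\ee
For $f_\pm=u^\pm$ the usual radial coordinate satisfies $r^2-r_0^2=L^2(\rho^{-1}-\rho k_+k_-)^2$, and
\be
X,\ \tilde X=\frac{\sqrt{r^2-r_0^2}}{L}\,e^{\mp(k_+u^++k_-u^-)} .
\ee
These are the Kruskal coordinates, up to factors that are regular and non-zero on the horizons. Both are positive in the exterior. The future horizon is $X=0$ and the past horizon is $\tilde X=0$. This remains true for any $f_\pm$, even when the coordinates \eqref{metric} break down before the horizon is reached.

\subsection{Probes in the Fluctuating Geometry}

Because of \eqref{hess}, the crossing time follows from the initial data of the probe. Along a timelike geodesic we have $\ddot X=-X/L^2$, and so
\be
X(\tau)=X(0)\cos\frac{\tau}{L}+L\dot X(0)\sin\frac{\tau}{L}.
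\ee
An observer at rest at $\rho=\delta$ has $\dot\rho=0$ and $L\dot u^\pm=\delta+O(\delta^3)$. Equation \eqref{X} then gives $L\dot X(0)/X(0)=-\delta(p_++p_-)+O(\delta^3)$. The first zero of $X$ is at
\be
\tau_{\rm in}=\frac{\pi L}{2}-\delta\,L(p_++p_-)+O(\delta^3).
\ee
Following $\tilde X$ into the past gives $\tau_{\rm out}$ in the same way. We conclude that
\be
\Rin=L(p_++p_-),\qquad \Rout=L(\tilde p_++\tilde p_-),\qquad R=L(k_+f_+'+k_-f_-'). \label{Rexact}
\ee
These expressions are exact in $f_\pm$.

Along a light ray, $X$ is linear in the affine parameter $\lambda$. A radial ray launched at $\rho=\delta$ has $\dd u^\pm/\dd\rho=1+O(\delta^2)$. The normalization of \cite{FM} is $\dd\lambda/\dd\rho=L\delta^{-2}[1+O(\delta^2)]$ at the launch point. There
\be
\frac1X\frac{\dd X}{\dd\lambda}=-\frac{\delta}{L}\left[1+\delta(p_++p_-)+O(\delta^2)\right],
\ee
and the ray meets the horizon at
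\be
\lambda=\frac L\delta-\Rin+O(\delta). \label{null}
\ee
Null and timelike probes therefore measure exactly the same quantity.

\subsection{Comparison with the Linearized Calculation}

Take $k_+=k_-$ and $f_\pm=u^\pm+\epsilon\xi_\pm$, and set $g=\frac12(\xi_+'+\xi_-')$. To first order,
\be
\Delta R=\epsilon\, r_0\,g,\qquad \Delta\Rin=\epsilon\left(r_0\,g+L^2\partial_t g\right). \label{lin}
\ee
The observable in eq.~(59) of \cite{FM} is $\Delta\lambda=-\epsilon r_0g$. It is the linearization of $-R$, and it differs from the one-way result \eqref{null}.

The difference can be traced within that calculation. The perturbed and unperturbed radial coordinates are related by $z=\tilde z(1+\epsilon g)$. Along the ray, near the boundary, this implies
\be
\frac{\dd z}{\dd\tilde z}=1+\epsilon g+\epsilon\,\tilde z\,\partial_tg .
\ee
The last term is absent from eq.~(57b) of \cite{FM}. It vanishes as the cut-off is removed, but it rescales an affine length $L^2/\tilde z$, and so it leaves the finite remainder in \eqref{lin}. It changes sign for the outgoing leg and cancels in the round trip. The result of \cite{FM} thus describes $R$. We will quantize both $R$ and $\Rin$.

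\section{Horizon Operators at Finite Central Charge}\label{sec:operators}

At fixed $k_\pm$, the boundary gravitons form a product of two Virasoro coadjoint orbits. The quantization of each orbit is a Verma module $\mathcal V_h$, see for example \cite{CJ}. For $c>1$ and $h>0$ this module is unitary and irreducible \cite{KR}. Our observables are sums of a functional of $\ell_+$ and a functional of $\ell_-$, so we need to represent $p$ and $\tilde p$ on a single $\mathcal V_h$.

\subsection{Quantization}

Two classical properties of $p(u)=\sum_np_ne^{-\mi nu}$ will fix the operator. First, under the boundary diffeomorphism $\delta f=\xi f'$, eq.~\eqref{pdef} gives $\delta p=(\xi p)'+\frac12\xi''$. Since $\mi L_m$ generates $\xi=e^{\mi mu}$, we require
\be
[L_m,p_n]=-n\,p_{m+n}+\frac{\mi m^2}{2}\delta_{m+n,0},\qquad p_n^\dagger=p_{-n}. \label{cov}
\ee
Second, the Miura map $p\mapsto p^2-p'$ is a bijection from the functions with mean $k$ onto the orbit. It carries the bracket $\{p_m,p_n\}\propto m\,\delta_{m+n,0}$ to the Brown--Henneaux bracket \cite{Afshar}. The classical brackets of the $p_n$ are therefore constants, and we require
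\be
[p_m,p_n]\ \text{is a multiple of the identity.} \label{cnum}
\ee
Conditions \eqref{cov} and \eqref{cnum} are our definition of the quantum observable. We now find all their solutions.

One fact will be used twice. Suppose that operators $V_n$ on $\mathcal V_h$ obey
\be
[L_m,V_n]=-nV_{m+n}. \label{wt1}
\ee
Any matrix element between descendants can be reduced to a multiple of $\langle h|V_0|h\rangle$, by commuting the $L_m$ past $V_n$ until they annihilate the primary. Hence $V$ is determined by this one number.

By \eqref{cov}, $p_n$ lowers the level by $n$. The zero mode commutes with all $L_m$, and is a real constant. Condition \eqref{cnum} then takes the form $[p_m,p_n]=\gamma_m\delta_{m+n,0}$. Commuting this with $L_{-m-n}$ gives $m\gamma_n=n\gamma_m$, so $\gamma_m=m\gamma_1$. The constant $\gamma_1$ is the squared norm of $p_{-1}|h\rangle$. It is positive because
\be
L_1p_{-1}|h\rangle=\left(p_0+\tfrac{\mi}{2}\right)|h\rangle\neq0 .
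\ee
Setting $Q'=(2\gamma_1)^{-1/2}$ and $a_n=Q'p_n$, we obtain
\be
[a_m,a_n]=\frac m2\,\delta_{m+n,0}.
\ee

The oscillators acting on $|h\rangle$ generate a Fock space. It has as many states at each level as $\mathcal V_h$, so it is all of $\mathcal V_h$. On it we can form the Feigin--Fuchs generators
\be
L'_m=\sum_{n}:\!a_na_{m-n}\!:+\,\mi mQ'a_m+\frac{Q'^2}{4}\delta_{m,0}, \label{FF}
\ee
which have central charge $1+6Q'^2$ and satisfy \eqref{cov}. The difference $L_m-L_m'$ commutes with all the oscillators, and is therefore a constant. For $m\ne0$ it changes the level, so it vanishes. Then $L_0=\frac12[L_1,L_{-1}]=L_0'$ as well. Comparing central charges and lowest weights gives
\be
Q'=Q,\qquad a_0=\pm P,\qquad h=\frac{Q^2}{4}+P^2\geq\frac{c-1}{24}.
\ee

Conversely, for either sign of $a_0$, eq.~\eqref{FF} defines a unitary representation on the Fock space. Its ground state generates a copy of $\mathcal V_h$, which fills the Fock space by the same counting. This constructs a solution. Two solutions with equal zero modes differ by a field obeying \eqref{wt1} with $V_0=0$, so they coincide.

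We have shown that a Hermitian horizon operator exists if and only if $h\geq(c-1)/24$, the quantum black hole threshold. Above threshold there are exactly two solutions. We call their oscillators $a_n$ and $\tilde a_n$, with $a_0=P>0$ and $\tilde a_0=-P$. Classically $p$ has positive mean, while $-\tilde p$ has the same transformation law and negative mean. The two solutions therefore describe the two horizons:
\be
p(u)=\frac1Q\sum_na_ne^{-\mi nu},\qquad \tilde p(u)=-\frac1Q\sum_n\tilde a_ne^{-\mi nu}. \label{pq}
\ee

\subsection{Exact Distribution of the Infall Time}

We consider the state with density matrix proportional to $e^{-\beta_+L_0^+-\beta_-L_0^-}$ on $\mathcal V_{h_+}\otimes\mathcal V_{h_-}$. Taking $\beta_\pm=\infty$ gives the primary state. A grand canonical ensemble of black holes is a mixture of such states, with $\beta_\pm=1/LT$ in the absence of rotation.

By \eqref{FF}, $L_0=h+2\sum_{n>0}a_{-n}a_n$ is a free Hamiltonian, and $\Rin$ is linear in the oscillators. All connected correlators of $\Rin$ beyond the second therefore vanish. The first two are
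\be
\langle\Rin\rangle=r_0=\frac LQ(P_++P_-),\qquad
\langle\Delta\Rin(u)\Delta\Rin(0)\rangle=\frac{L^2}{2Q^2}\sum_\pm\sum_{n\neq0}\frac{n\,e^{-\mi nu^\pm}}{1-e^{-\beta_\pm n}} . \label{gauss}
\ee
The same holds for $\Rout$.

The Lorentzian average multiplies the $n$th mode by $e^{-|n|s/2}$, where $s=2\sigma/L$. Hence
\be
\Var\Rin=\frac{3L^2}{c-1}\sum_\pm\sum_{n\geq1}n\,e^{-ns}\coth\frac{\beta_\pm n}{2}. \label{varin}
\ee
For a non-rotating black hole $s=2\hat\sigma/r_0$. Setting $\beta_\pm=\infty$ and using $\sum_{n\geq1} ne^{-ns}=1/(4\sinh^2\frac s2)$ gives \eqref{mainin}. A finite temperature adds a term that stays bounded as $s\to0$.

In a mixture of primaries, $\Rin$ is the sum of this Gaussian field and the independent random variable $L(P_++P_-)/Q$. For the canonical ensemble at $r_0\gg L$, the Cardy density gives each $P$ the weight $e^{2\pi QP-\beta P^2}$. The mean radius is then $2\pi L^2T$, and the zero mode has variance
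\be
\frac{L^2}{Q^2\beta}\simeq\frac{2}{\pi}\GN r_0 . \label{thermo}
\ee
This agrees with the thermodynamic calculation in eq.~(24) of \cite{FM}.

\subsection{The Round Trip as a Chiral Vertex Operator}

From \eqref{Rexact} and \eqref{pq},
\be
R=\frac LQ\left[P_+V_+(u^+)+P_-V_-(u^-)\right],\qquad V_n=\frac{a_n-\tilde a_n}{2P}. \label{RV}
\ee
The inhomogeneous terms in \eqref{cov} cancel, so $V$ obeys \eqref{wt1} with $V_0=1$. It is the chiral vertex operator of weight one that maps $\mathcal V_h$ to itself, and it is the quantum version of $f'$. Covariance alone fixes $V$ up to normalization. Its correlators are thus independent of the requirement \eqref{cnum}.

Let $g_n=\langle V_nV_{-n}\rangle$, so that $g_0=1$ and $g_{-n}=e^{-\beta n}g_n$. Each set of oscillators is thermal. The triangle inequality applied to \eqref{RV} gives
\be
0\leq g_n\leq\frac{n}{2P^2(1-e^{-\beta n})},\qquad n\geq1 . \label{bound}
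\ee
The smeared variance of $R$ is therefore finite and is at most \eqref{varin}. Since $a_n$ and $\tilde a_n$ are related nonlinearly, $R$ is not a free field.

\section{The Quantum Width from Virasoro Blocks}\label{sec:blocks}

\subsection{Smeared Correlators}

The smeared second moment of $V$ is $\sum_ng_ne^{-|n|s}$. We compare it with the Euclidean correlator
\be
\mathcal G(s)=\langle V(-\mi s)V(0)\rangle=\sum_{n\in\mathbb Z}g_ne^{-ns},\qquad 0<s<\beta .
\ee
The two agree in a primary state. In general they differ by $2\sum_{n>0}g_ne^{-\beta n}\sinh ns$, which is $O(s)$ by \eqref{bound}. Thus
\be
\Var R=\frac{L^2}{Q^2}\sum_\pm P_\pm^2\left[\mathcal G_\pm(s)-1\right]+O(s). \label{varR}
\ee

In a primary state, with $w=e^{-s}$,
\be
\mathcal G=w\,\mathcal F(w)=1+\frac{w}{2h}+\cdots .
\ee
Here $\mathcal F$ is the four-point Virasoro block with external weights $(h,1,1,h)$ at $(0,w,1,\infty)$ and internal weight $h$. At finite $\beta$, $\mathcal G$ is the torus two-point block with both internal weights equal to $h$, divided by the character. This determines the width at any resolution. To find its behavior at small $s$, we fuse the two insertions.

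\subsection{The Fusion Kernel}

We label weights by charges, $h(\alpha)=\alpha(Q-\alpha)$, so that $V$ has charge $b$. For later use we give the two insertions general charges $\alpha_2$ and $\alpha_3$, and write $\Sigma=\alpha_2+\alpha_3$. Blocks are normalized so that their leading coefficient is one.

We use the following result of Ponsot and Teschner \cite{PT,Teschner}, reviewed in \cite{Roussillon,Eberhardt}. Let $\mathcal F^t_{\alpha_t}$ be the block in which the insertions 2 and 3 fuse to charge $\alpha_t$. For $\operatorname{Re}\Sigma>Q/2$,
\be
\mathcal F(w)=\int_{\frac Q2+\mi\mathbb R}\frac{\dd\alpha_t}{2\mi}\,F(\alpha_t)\,\mathcal F^t_{\alpha_t}(1-w), \label{fusion}
\ee
and the identity extends to smaller $\Sigma$ by analytic continuation. With $x_j=\alpha_j-Q/2$, and $x_s$ labelling the internal weight of $\mathcal F$, the kernel is
\be
\begin{aligned}
F={}&\frac{\Gamma_b(Q\pm2x_s)}{\Gamma_b(\pm2x_t)}\,
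\frac{\Gamma_b(\frac Q2-x_2\pm x_3\pm x_t)\,\Gamma_b(\frac Q2+x_4\pm x_1\pm x_t)}{\Gamma_b(\frac Q2-x_2\pm x_1\pm x_s)\,\Gamma_b(\frac Q2+x_4\pm x_3\pm x_s)}\\
&\times\int\frac{\dd y}{\mi}\,\frac{S_b(y+\frac Q2-x_2\pm x_1)\,S_b(y+\frac Q2+x_4\pm x_3)}{S_b(y+Q+x_4-x_2\pm x_t)\,S_b(y+Q\pm x_s)} .
\end{aligned}\label{kernel}
\ee
In this subsection, the signs $\pm$ denote a product over all choices. The contour runs upwards, with the poles from the numerator on its left and those from the denominator on its right. The same kernel fuses two neighboring insertions in a block with more insertions or on a torus \cite{Eberhardt}.

The double gamma function $\Gamma_b$ has no zeros, and has poles at $-mb-n/b$ for integers $m,n\geq0$. We need the relations
\be
\Gamma_b(x+b)=\frac{\sqrt{2\pi}\,b^{bx-\frac12}}{\Gamma(bx)}\Gamma_b(x),\qquad S_b(x)=\frac{\Gamma_b(x)}{\Gamma_b(Q-x)},\qquad S_b(x)\underset{x\to0}{\sim}\frac{1}{2\pi x}. \label{shift}
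\ee

In our problem $x_1=x_4=x_s=\mi P$. After the shift $y\to y-\alpha_3-\mi P$, the integrand of \eqref{kernel} is
\be
\frac{S_b(y)}{S_b(y+Q+\alpha_t-\Sigma)}\cdot
\frac{S_b(y+Q-\Sigma)\,S_b(y+Q-\Sigma-2\mi P)\,S_b(y+Q-2\alpha_3)}{S_b(y+2Q-\Sigma-\alpha_t)\,S_b(y+Q-\alpha_3)\,S_b(y+Q-\alpha_3-2\mi P)} . \label{integrand}
\ee
The first fraction pinches the contour when $\alpha_t=\Sigma+mb+n/b$. As $\Sigma$ is lowered to positive values below $Q/2$, the resulting poles with
\be
\alpha_t=\Sigma+mb<\frac Q2,\qquad m=0,1,\dots \label{poles}
\ee
cross the contour in \eqref{fusion}, together with their images under $\alpha_t\to Q-\alpha_t$. This is the mechanism of \cite{Collier,Kusuki}. The poles are simple here. The singularities associated with the other pair of legs do not move, because $P$ stays real.

Let us calculate the contribution of the leading pole. Put $\eta=\Sigma-\alpha_t$. Near $y=\eta=0$, the first fraction in \eqref{integrand} is
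\be
S_b(y)\,S_b(\eta-y)\simeq\frac{1}{4\pi^2y(\eta-y)} .
\ee
The contour passes between the two poles, and the integral of this factor is $1/2\pi\eta$. Thus $F\simeq \mathcal K/2\pi\eta$, where $\mathcal K$ is the product of the remaining factors at $y=\eta=0$. The pole and its image together contribute $\mathcal K\,\mathcal F^t_\Sigma$ to \eqref{fusion}.

At $\alpha_t=\Sigma$, the first line of \eqref{kernel} equals
\be
\begin{aligned}
&\frac{\Gamma_b(Q\pm2\mi P)}{\Gamma_b(2\Sigma-Q)\Gamma_b(Q-2\Sigma)}\cdot
\frac{\Gamma_b(Q)\Gamma_b(2Q-2\Sigma)\Gamma_b(2\alpha_3)\Gamma_b(Q-2\alpha_2)}{\Gamma_b(Q-\alpha_2)^2\,\Gamma_b(Q-\alpha_2\pm2\mi P)}\\
&\qquad\times\frac{\Gamma_b(\Sigma)\Gamma_b(Q-\Sigma)\Gamma_b(\Sigma+2\mi P)\Gamma_b(Q-\Sigma+2\mi P)}{\Gamma_b(\alpha_3)\Gamma_b(Q-\alpha_3)\Gamma_b(\alpha_3+2\mi P)\Gamma_b(Q-\alpha_3+2\mi P)} .
\end{aligned}
\ee
We multiply this by the second fraction in \eqref{integrand} and express each $S_b$ through $\Gamma_b$. The result factorizes:
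\be
\mathcal K=\frac{N(\alpha_2+\alpha_3)}{N(\alpha_2)N(\alpha_3)},\qquad
N(\alpha)=\frac{\Gamma_b(Q-\alpha)^2\,\Gamma_b(Q-\alpha\pm2\mi P)}{\Gamma_b(Q)\,\Gamma_b(Q-2\alpha)\,\Gamma_b(Q\pm2\mi P)} . \label{N}
\ee
As a check on the normalization, $\mathcal K=1$ when either insertion is the identity.

When the charges are multiples of $b$, only ordinary gamma functions remain. Indeed, \eqref{shift} gives
\be
\frac{\Gamma_b(Q+x-nb)}{\Gamma_b(Q+x)}=\prod_{j=0}^{n-1}\frac{b^{\,jb^2-bx}}{\sqrt{2\pi b}}\,\Gamma(1-jb^2+bx).
\ee
The elementary prefactors in $N(nb)$ combine to $(2\pi b^{1+b^2})^{-n}$. They cancel in the ratio
\be
K_n\equiv\frac{N(nb)}{N(b)^n}=\prod_{j=0}^{n-1}\frac{\Gamma(1-b^2)\,\Gamma(1-jb^2)}{\Gamma\big(1-(n+j)b^2\big)}\left|\frac{\Gamma(1-jb^2+2\mi bP)}{\Gamma(1+2\mi bP)}\right|^2 . \label{Kn}
\ee
In particular, $K_2$ is the constant $K$ of \eqref{K}.

\subsection{The Short-Distance Limit}

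Now set $\alpha_2=\alpha_3=b$. As $s\to0$, an exchanged charge $\alpha_t$ contributes to $\mathcal G$ in proportion to $s^{h(\alpha_t)-2}[1+O(s)]$. The first two poles have
\be
h(2b)=2-2b^2,\qquad h(3b)=3-6b^2 .
\ee
The later poles and the continuum, which starts at $Q^2/4$, have larger weights. If a later pole lies on the contour, a small deformation of the contour does not affect this ordering.

The leading pole is present when $2b<Q/2$. This means $b^2<1/3$, or $c>33$, and in this range it dominates. For $b^2<1/6$, or $c>50$, every other contribution tends to zero, and we obtain
\be
\mathcal G(s)=K\,\mathcal H\,s^{-2b^2}+O\big(s^{1-6b^2}\big). \label{Gasym}
\ee
Here $\mathcal H$ is the expectation value of the exchanged operator, normalized to one in the primary state. At finite $\beta$ it is the torus one-point block with external weight $h_t=2-2b^2$ and internal weight $h$, divided by the character:
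\be
\mathcal H=1+\frac{h_t(h_t-1)}{2h}\,e^{-\beta}+O(e^{-2\beta}). \label{H}
\ee
The amplitude $K\mathcal H$ is strictly positive. Otherwise \eqref{Gasym} would contradict $\mathcal G\geq1$.

Substituting into \eqref{varR}, we find for a general rotating black hole
\be
\Var R=\frac{L^2}{Q^2}\sum_\pm P_\pm^2\left[K_\pm\mathcal H_\pm\left(\frac{L}{2\sigma}\right)^{2b^2}-1\right]+O\big(\sigma^{1-6b^2}\big). \label{rot}
\ee
Without rotation, \eqref{rot} and \eqref{defW} give \eqref{main}. For an ensemble of finitely many primaries, such as a microcanonical window, one averages \eqref{rot} and adds the variance of $L(P_++P_-)/Q$. The exponent does not depend on the mass, spin or temperature:
\be
2b^2=\frac{c-13-\sqrt{(c-1)(c-25)}}{6}=\frac{12}{c}+\frac{156}{c^2}+\cdots .
\ee

\subsection{Higher-Point Correlators}

Consider $n$ insertions of $V$ in a primary state, and suppose that $nb<Q/2$. We fuse them one at a time. Each intermediate operator again maps $\mathcal V_h$ to itself, so \eqref{N} applies at every step.

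By \eqref{poles}, a discrete charge increases by at least $b$ at each step, and a charge in the continuum remains there. The lowest final weight is therefore $h(nb)$, and it is reached only through the sequence $2b,3b,\dots,nb$. The residues telescope to $K_n$. Since the charges simply add, the corresponding block on the plane is a free-field product. For $s_1>\dots>s_n$ and $\varepsilon\to0$ we get
\be
\langle V(-\mi\varepsilon s_1)\cdots V(-\mi\varepsilon s_n)\rangle\sim K_n\prod_{i<j}\big[\varepsilon(s_i-s_j)\big]^{-2b^2}. \label{npt}
\ee
At short distances the round-trip observable thus has the correlators of an exponential of a free field. The scaling exponent $n(n-1)b^2$ is quadratic in $n$, which shows that its fluctuations are not Gaussian.

\section{The Semiclassical Limit and Large Black Holes}\label{sec:limits}

\subsection{First Order in Newton's Constant}

We can test \eqref{Gasym} without using the fusion kernel. Let $c\to\infty$ with $\beta$ and $\nu=2P/Q=r_0/L$ fixed. For $n\neq0$, the terms of \eqref{FF} that are quadratic in the non-zero modes are suppressed by $1/Q$, so that
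\be
L_n\simeq Q(\nu+\mi n)\,a_n\simeq Q(-\nu+\mi n)\,\tilde a_n .
\ee
It follows that
\be
V_n\simeq\frac{2L_n}{Q^2(n^2+\nu^2)},\qquad g_n\simeq\frac{2b^2\,n}{(n^2+\nu^2)(1-e^{-\beta n})}. \label{gn}
\ee
Summing over $n$ and taking $s$ small, we find at order $b^2$
\be
\mathcal G-1=2b^2\left[\log\frac1s-\gamma_{\rm E}-\operatorname{Re}\frac{\Gamma'}{\Gamma}(1+\mi\nu)+\sum_{n\geq1}\frac{2n}{(n^2+\nu^2)(e^{\beta n}-1)}\right]. \label{pert}
\ee
On the other hand, expanding \eqref{K} gives
\be
K=1-2b^2\left[\gamma_{\rm E}+\operatorname{Re}\frac{\Gamma'}{\Gamma}(1+\mi\nu)\right]+O(b^4).
\ee
The logarithm and the full dependence on $\nu$ in the primary state therefore agree with \eqref{Gasym}. With $h\simeq(1+\nu^2)/4b^2$, the term of order $e^{-\beta}$ in \eqref{H} also matches \eqref{pert}.

The modes of $\wq^2$ have the correlator $L^4g_n$ for each chirality. Equation \eqref{gn} then reproduces the mode function in eqs.~(4) and (5) of \cite{FM}, and the width is
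\be
\langle\wq^4\rangle\simeq16\,\GN L^3\log\frac{L}{\hat\sigma},\qquad \hat\sigma\ll L .
\ee
The coefficient quoted in \cite{FM} is larger by $4\pi^2$. The reason is that eq.~(60) there defines $T_{++}$ as an energy density, while eq.~(70) is the correlator of $2\pi T_{++}$. Once this factor is removed, the zero mode of their correlator agrees with the thermodynamic variance \eqref{thermo}.

\subsection{Large Black Holes}

At large $P$, the ratio of gamma functions in \eqref{K} behaves as $(2bP)^{-2b^2}$, and $2bP=(1+b^2)r_0/L$. For a primary state with $r_0\gg L$, the short-distance form \eqref{main} becomes
\be
\langle\wq^4\rangle\simeq2L^4\left[\frac{\Gamma(1-b^2)^3}{\Gamma(1-2b^2)\Gamma(1-3b^2)}\left(\frac{L}{2(1+b^2)\hat\sigma}\right)^{2b^2}-1\right].
\ee
The horizon radius has dropped out, as it does from \eqref{mainin} for $\hat\sigma\ll r_0$. The insensitivity of local fluctuations to the size of the black hole, observed at leading order in \cite{FM}, thus persists at finite $c$.

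\section{Discussion}\label{sec:discussion}

The two observables behave very differently at high resolution. For the round trip, the exponent $2b^2\simeq8\GN/L$ is small. The higher orders in \eqref{main} form a series in $(\GN/L)\log(L/\hat\sigma)$, with no inverse powers of $\hat\sigma$ at any fixed order. The scale $(\GN L^3)^{1/4}$ found in \cite{FM} is therefore stable against graviton loops. The resummation matters only for small central charge or exponentially small $\hat\sigma$.

The infall time decides whether a probe can still signal to infinity, and it fluctuates much more. Its variance grows as $1/\sigma^2$, which is also the dependence on time resolution found for individual harmonics in higher dimensions \cite{FSV}. By \eqref{mainin}, $\mathcal W_{\rm in}$ reaches the AdS scale when $\hat\sigma\sim\sqrt{\GN L}$, far above the Planck length. Beyond that point the conversion \eqref{defW} no longer represents a near-horizon proper distance, but the distribution \eqref{gauss} remains exact.

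\subsection*{Outlook}

Our results are exact within the quantization of boundary gravitons by Virasoro modules, with the operators defined in \S\ref{sec:operators}. We removed the cut-off $\delta$ before quantizing, and neglected the backreaction of the probes. The spectrum of primaries enters only through the choice of ensemble.

The operators \eqref{pq} exist above the black hole threshold in any unitary CFT with $c>1$, and their correlators are the same in all such theories. If the bulk contains matter, however, they capture only the boundary-graviton part of the geometric crossing time. We have not calculated the matter loops, which were suggested in \cite{FM} to produce a power divergence at order $\GN^2$. That question remains open.

\end{document}
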